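\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}
\title{Solution of the algebraic constraints of $p$-reduced KP\\ with string equation at an arbitrary base point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the $W_p^+$ constraints in formal power series at every point $s$ of the KP times with finitely many nonzero coordinates. The answer is governed by an explicit integer $g(s)$. For $g<0$ the only solution is zero. For $g\ge0$ the solutions are freely parametrized by power series in $g$ variables, one for each $d$-core partition, where $d$ is the greatest common divisor of $p$ and the indices of the nonzero coordinates of $s$. The solution is unique up to a factor exactly when $g=0$, and only then is every nonzero solution a tau function. The points with $g=0$ form families indexed by the ordered factorizations of $p$.
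\end{abstract}

\section*{\S 1.\ \ Introduction}
\setcounter{section}{1}

By the theorem of Witten and Kontsevich \cite{Wi,Ko}, the generating function of intersection numbers is a KdV tau function satisfying the string equation, and it is determined by the Virasoro constraints. Dijkgraaf, Verlinde and Verlinde \cite{DVV} and Fukuma, Kawai and Nakayama \cite{FKN1} conjectured that, for any $p$, the $p$-reduced KP hierarchy with string equation corresponds in the same way to the vacuum condition of a $W_p$ algebra. That such a tau function is a vacuum vector was shown in \cite{Go,AvM,FKN2} and extended in \cite{vdL}. Liu \cite{Li} rederived the constraints from the Adler--Shiota--van Moerbeke formula. His Theorems 3.2 and 3.3 state the converse: a vacuum vector is a tau function.

The constraints are linear and the hierarchy is not, so the converse depends on how many vacuum vectors there are. This in turn depends on the point $s$ at which they are expanded. At the Kontsevich point, where only $s_{p+1}$ is nonzero, the solution is unique \cite{BM,LYZ,Zh}. At the $(p,q)$ points, the solutions of the nonlinear string equation were described by Schwarz \cite{Sch}. It is also known that instanton operators produce further vacuum vectors there, on which the KP equations are an extra condition \cite{FIM}. For series in a formal parameter $\hbar$, attached to ramification points of spectral curves, existence and uniqueness theorems come from higher Airy structures \cite{BBCCN} and, with free initial data, from partial Airy ideals \cite{BBD}.

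In this paper we determine the space $\cV_s$ of vacuum vectors at every base point, with no coprimality or genericity assumption. Put $\theta(z)=\sum s_kz^k$, $\omega=e^{2\pi\sqrt{-1}/p}$ and $d=\gcd(p,\{k:s_k\neq0\})$. Define $g$ by
\begin{equation}\label{g}
2g=\sum_{i=1}^{p-1}\kappa_i-p^2-d+2,\qquad \kappa_i=\deg\big(\theta(z)-\theta(\omega^iz)\big),
\end{equation}
where $\kappa_i=0$ if the difference vanishes. Theorem \ref{main} shows that $\cV_s=0$ for $g<0$, and gives free coordinates on $\cV_s$ for $g\geq0$. Theorem \ref{conv} shows that the converse stated in \cite{Li} is vacuous for $g<0$, true for $g=0$ and false for $g>0$. It also lists the points with $g=0$. For composite $p$ they include points not of Kontsevich type, such as $p=4$, $\theta=z^6+z^3$. To our knowledge $\cV_s$ had not been determined when $\theta$ has several characteristic exponents or when $d>1$.

The proof replaces the usual constraints by products of a few operators adapted to $\theta$. These are noncommutative analogues of the approximate roots of Abhyankar and Moh \cite{AM}, and the arithmetic of their degrees is the classical one for plane branches. We combine them with the results of \cite{KR,FKRW} and a standard Poincar\'e--Birkhoff--Witt argument. The number $2g$ is familiar as the dimension of a wild character variety \cite{Do1}, and the formal types with $g=0$ are known from the theory of rigid connections \cite{Ar,Do2}. We do not use these facts. Our new results concern the linear system.

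Section 2 recalls what is needed about the KP hierarchy and its constraints. In Section 3 we solve the constraints.

\section*{\S 2.\ \ KP hierarchy}
\setcounter{section}{2}\setcounter{equation}{0}

Let $B=\C[[t_1,t_2,\dots]]$, where $t_k$ has weight $k$. Put $P_n=\partial/\partial t_n$ and $P_{-n}=nt_n$ for $n>0$, and $P_0=0$. The vertex operator is
\[
X(z,w)=\exp\Big(\sum_{i>0}t_i(w^i-z^i)\Big)\exp\Big(\sum_{i>0}\frac{z^{-i}-w^{-i}}{i}P_i\Big).
\]
Let $V=\C((z^{-1}))$ and $D=z\partial_z$. A nonzero $a\in V[\partial_z]$ can be written as $\sum_{n\le e}z^nc_n(D)$ with polynomials $c_n$ and $c_e\ne0$. We call $\deg a=e$ its degree and $\lt a=z^ec_e(D)$ its leading term. Leading terms are multiplicative. Define operators on $B$ by
\begin{equation}\label{rho}
\rho\big(f(z)\partial_z^j\big)=\Res_z f(z)\,\partial_w^j\frac{X(z,w)-1}{w-z}\Big|_{w=z}.
\end{equation}
In the usual notation $\rho(z^{n+j}\partial_z^j)=W^{(j+1)}_n/(j+1)$. This operator lowers the weight by $n$. In particular
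\[
\rho(z^n)=P_n,\qquad \rho\big(z^n(D+\tfrac{n+1}2)\big)=\mathcal L_n=\tfrac12\sum_{i+j=n}:P_iP_j:.
\]

Up to a factor, the nonzero KP tau functions $\tau_U\in B$ correspond to the subspaces $U\subset V$ whose projection to $\C[z]$ is Fredholm of index zero. We allow $\tau_U(0)=0$. Two standard properties will be used.
\begin{itemize}
\item[(G1)] $\rho(a)\tau_U\in\C\tau_U$ if and only if $aU\subset U$ \cite{KS,FKN2}.
\item[(G2)] If $U\ne U'$ and $\tau_U+\tau_{U'}$ is a tau function, then $\dim U/(U\cap U')=1$. This is the description of the lines on a Grassmannian.
\end{itemize}

Now put
\[
x=z^p,\qquad y=\partial_x-\frac{p-1}{2px},\qquad K=\C((x^{-1})),\qquad \cD=K[y],\qquad \cA=\C[x][y].
\]
Since $[y,x]=1$, $\cA$ is the Weyl algebra. Let $\ell$ be the functional on $\cD$ which vanishes in nonzero degrees and satisfies
\[
\ell(e^{uxy})=\sum_{i=0}^{p-1}\frac{e^{u(2i+1-p)/2p}-1}{e^u-1}
\]
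as a series in $u$. Put $\cW(a)=\rho(a)+\ell(a)$. For example,
\[
\cW(x^k)=P_{kp},\qquad \cW(y)=\frac1p\mathcal L_{-p},\qquad \cW(xy)=\frac1p\mathcal L_0+\frac{p^2-1}{24p}.
\]
We quote three facts from \cite{KR,FKRW}.
\begin{itemize}
\item[(R1)] Let $n\ge1$. Under $\rho(\C[z^{\pm n}][D])$, the space $\C[t]$ splits into summands indexed by the $n$-cores $\lambda$. The summand of $\lambda$ is spanned by the Schur functions with core $\lambda$ and is a tensor product of $n$ Fock spaces. It has character $q^{|\lambda|}\prod_{k\ge1}(1-q^{nk})^{-n}$ and is irreducible \cite[Theorem 4.5]{KR}.
\item[(R2)] $[\cW(a),\cW(b)]=-\cW([a,b])+p\Psi(a,b)$, where $\Psi$ is the Kac--Peterson cocycle. It vanishes on $\cA\times\cA$. The summands for $n=p$ are primitive $W_{1+\infty}$-modules of central charge $p$ in the sense of \cite{FKRW}.
\item[(R3)] On these modules, each field $J^j(\xi)=\sum_k\cW(x^ky^j)\xi^{-k-1}$ is a normally ordered polynomial in $J^0,\dots,J^{p-1}$ and their derivatives. The polynomial is homogeneous of conformal weight $j+1$, where $J^i$ has weight $i+1$ \cite[\S5]{FKRW}.
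\end{itemize}

A \emph{base point} is a sequence $s=(s_k)_{k\geq1}$ with finitely many nonzero terms. Let $\cW_s(a)$ be obtained from $\cW(a)$ by replacing $t$ with $t+s$. This multiplies $X(z,w)$ by $e^{\theta(w)-\theta(z)}$, so \eqref{rho} gives
\begin{equation}\label{shift}
\cW_s(a)=\rho(a^\theta)+\text{constant},\qquad a^\theta=e^{-\theta}ae^{\theta}.
\end{equation}
Translation is an automorphism of $\C[t]$, so the operator identities in (R2) and (R3) also hold for $\cW_s$. The space of \emph{vacuum vectors} at $s$ is
\begin{equation}\label{vac}
\cV_s=\{\tau\in B:\ \cW_s(x^ky^j)\tau=0\ \text{ for }k\ge0,\ 0\le j\le p-1\}.
\end{equation}
These are the $W_p^+$ constraints. One may keep only the modes of index $k-j\ge-1$, as in \cite{Li}, since the others are their repeated commutators with $\cW_s(y)$.

For tau functions we have the classical equivalence
\begin{equation}\label{KS}
\tau_U\in\cV_s\iff xU\subset U\ \text{ and }\ y^\theta U\subset U.
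\end{equation}
The forward direction is (G1). Conversely, (G1) makes $\tau_U$ an eigenvector of all of $\cW_s(\cA)$, and the eigenvalues vanish by (R2) because $\cA=[\cA,\cA]$. So the tau functions in $\cV_s$ are those of the $p$-reduced hierarchy that satisfy the string equation.

It is convenient to transpose. Let $F=\C[P_1,P_2,\dots]$, graded by weight and paired with $B$ by differentiation at $t=0$. Then $B=F^*$. Write $\hat a$ for the transpose of $\cW_s(a)$. We have
\begin{equation}\label{dual}
\cV_s=(F/I)^*,\qquad I=\sum_{k\ge0,\ j<p}\widehat{x^ky^j}\,F,
\end{equation}
\begin{equation}\label{comm}
[\hat a,\hat b]=\widehat{[a,b]}-p\Psi(a,b),\qquad \hat 1=0.
\end{equation}
Call $\ord a+1$ the \emph{spin} of $a\in\cD$, and let the spin of $\hat a_1\cdots\hat a_n$ be the sum of the spins of the $a_i$. Then (R3) has the following consequence.
\begin{itemize}
\item[(R4)] For $v\in F$, the vector $\widehat{x^ky^j}v$ is a finite linear combination of vectors $\hat a_1\cdots\hat a_nv$ of spin at most $j+1$, with $n\geq1$, $a_i=x^{k_i}y^{j_i}$ and $j_i<p$. If $k\ge0$, we may take $k_1\ge0$.
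\end{itemize}
Indeed, by induction on the number of fields, a nonnegative mode of a normally ordered product is a sum of products whose last factor is a nonnegative mode. Transposition reverses the factors. The sums become finite because each vector of $F$ is killed by $\widehat{x^ky^j}$ for $k\ll0$.

Everything in this section is valid for $p\ge1$. From now on $p\ge2$.

\section*{\S 3.\ \ Solutions of the algebraic constraints}
\setcounter{section}{3}\setcounter{equation}{0}

We begin with the \emph{characteristic exponents} of $\theta$. Put $d_0=p$. If $\theta$ has an exponent not divisible by $d_{l-1}$, let $k_l$ be the largest one and put $d_l=\gcd(d_{l-1},k_l)$. The process ends with $d_h=d$ for some $h\ge0$. Set
\[
k_{h+1}=0,\qquad n_l=d_{l-1}/d_l,\qquad N_l=p/d_{l-1},\qquad m=N_{h+1}=p/d.
\]
Then $k_1>\dots>k_{h+1}$, and $\kappa_i=k_l$ for the largest $l$ such that $N_l$ divides $i$. In particular $\kappa_i$ is even and $m$-periodic in $i$. Define
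\[
e_j=\sum_{i=1}^j(\kappa_i-p),\qquad \eps_l=e_{N_l},\qquad \eps=\eps_{h+1}.
\]
Every $j\ge0$ has a unique expansion $j=\sum_{l=1}^{h+1}b_lN_l$ with $0\le b_l<n_l$ for $l\le h$ and $b_{h+1}=\lfloor j/m\rfloor$. The description of $\kappa_i$ gives
\begin{equation}\label{digits}
e_j=\sum_lb_l\eps_l,\qquad \eps_1=k_1-p,\qquad \eps_{l+1}=n_l\eps_l-(k_l-k_{l+1}).
\end{equation}
Since $e_p=d\eps$, formula \eqref{g} becomes
\begin{equation}\label{geps}
2g=d(\eps-1)+2.
\end{equation}

We have $\eps_l\equiv k_l\pmod{d_{l-1}}$. For $l\le h$, therefore, $\eps_l$ is a multiple of $d_l$ and has order $n_l$ modulo $d_{l-1}$. Comparing two expansions at the highest digit where they differ, we obtain:
\begin{equation}\label{res}
\begin{gathered}
\text{for each $n\geq0$, the numbers }e_{nm},\dots,e_{nm+m-1}\\
\text{represent every multiple of $d$ modulo $p$ exactly once.}
\end{gathered}
\end{equation}

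\begin{lemma}\label{arith}
The number $g$ is an integer, and one of the following holds.
\begin{itemize}
\item[(A)] $e_j>0$ for $1\le j<p$. Then $g$ is the number of pairs $(j,k)$ with $0\le j<p$, $k<0$ and $e_j+kp>0$. In particular $g\geq0$.
\item[(B)] $g<0$, and $\eps_1,\dots,\eps_{l-1}>0>\eps_l$ for some $l\le h$.
\item[(C)] $g<0$, $d\ge2$, $\eps_1,\dots,\eps_h>0$ and $\eps=-d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be $m$ or $p$. Since $\kappa_i=\kappa_{M-i}$, we have $e_j+e_{M-1-j}=e_{M-1}$ for $0\le j<M$. Also $e_{M-1}=(M/m)\eps+p$. By \eqref{res}, the residues modulo $p$ of $e_0,\dots,e_{M-1}$ add up to $M(p-d)/2$. Hence
\[
\sum_{j<M}\lfloor e_j/p\rfloor=\frac M{2p}\Big(\frac Mm\eps+d\Big).
\]
The two values of $M$ give
\begin{equation}\label{floors}
\eps=d\Big(2\sum_{j<m}\lfloor e_j/p\rfloor-1\Big),\qquad \sum_{j<p}\lfloor e_j/p\rfloor=g+d-1.
\end{equation}
So $g$ is an integer. Exactly $d-1$ of $e_1,\dots,e_{p-1}$ are divisible by $p$. If all of them are positive, the number of pairs in (A) is thus $\sum_{j<p}\lfloor e_j/p\rfloor-(d-1)=g$.

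Otherwise, by \eqref{digits}, there is a least $l$ with $N_l<p$ and $\eps_l\le0$. If $l\le h$, then $\eps_l\ne0$. The recursion in \eqref{digits} then gives $\eps_{l+1},\dots,\eps_{h+1}\le-3$, so $g<0$ by \eqref{geps}. If $l=h+1$, then $d\ge2$, and the first formula in \eqref{floors} forces $\eps=-d$. Then $2g=2-d-d^2<0$.
\end{proof}

Next we find elements of the Weyl algebra of degrees $\eps_l$.

\begin{lemma}\label{key}
Let $1\le l\le h+1$ and assume $\eps_1,\dots,\eps_{l-1}>0$. There is a monic $G_l\in\cA$ of order $N_l$ such that, for constants $c\ne0$ and $c'$,
\[
\lt G_l^\theta=\begin{cases}cz^{\eps_l},&l\le h,\\ cz^{\eps}(D+c'),&l=h+1.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\theta_l$ be the sum of the terms of $\theta$ of degree greater than $k_l$. It is a polynomial in $z^{d_{l-1}}$. The polynomials $\theta_l(\omega^iz)$, $0\le i<N_l$, are distinct and are permuted by $z\mapsto\omega z$. Let $G$ be the monic operator in $\partial_x$ of order $N_l$ that kills their exponentials. Its coefficients are rational in $z$ and invariant under $z\mapsto\omega z$. Hence $G\in K[\partial_x]=\cD$.

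The Wronskian $R_i$ of the first $i$ exponentials is their product times a nonzero Laurent polynomial in $z$. The usual factorization of $G$ has the first-order factors
\[
\partial_x-\partial_x\log(R_{i+1}/R_i)=\partial_x-\partial_x\theta_l(\omega^iz)+O(z^{-p}),\qquad 0\le i<N_l .
\]
Conjugation by $e^\theta$ turns the $i$-th factor into
\[
p^{-1}z^{-p}\big(D+z\eta_i'(z)+O(1)\big),\qquad \eta_i(z)=\theta(z)-\theta_l(\omega^iz),
\]
where $O(1)$ denotes an element of $\C[[z^{-1}]]$. For $0<i<N_l$ the degree of $\eta_i$ is $\kappa_i>0$. The degree of $\eta_0$ is $k_l>0$ if $l\le h$, and $\eta_0=0$ if $l=h+1$. Multiplying the leading terms shows that $\lt G^\theta$ has the required form.

It remains to make the coefficients polynomial. By induction $G_1,\dots,G_{l-1}$ are available. For $j<N_l$ the operator $f_j=G_1^{b_1}\cdots G_{l-1}^{b_{l-1}}\in\cA$ is monic of order $j$, and $\lt f_j^\theta$ is a multiple of $z^{e_j}$. Positivity and \eqref{digits} give $e_j\le e_{N_l-1}=\eps_l-k_l+p$.

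Write $G=y^{N_l}+\sum_{j<N_l}r_j(x)f_j$ with $r_j\in K$. Let $G_l$ be obtained by deleting the negative powers of $x$ from the $r_j$. The deleted terms have degree at most $\eps_l-k_l$, and their leading terms do not contain $D$. So the leading term of $G^\theta$ is unchanged for $l\le h$, and only $c'$ can change for $l=h+1$.
\end{proof}

In the next three lemmas we assume $g\ge0$, so that we are in case (A). For $0\le j\le p$ put $f_j=G_1^{b_1}\cdots G_{h+1}^{b_{h+1}}$. This is a monic element of $\cA$ of order $j$, and
\begin{equation}\label{lead}
\lt\,(x^kf_j)^\theta=z^{e_j+kp}c_j(D),\qquad \deg c_j=\lfloor j/m\rfloor .
\end{equation}
By \eqref{res}, as $(j,k)$ runs over $\{0,\dots,p-1\}\times\Z$, the pair $(\lfloor j/m\rfloor,\,e_j+kp)$ runs bijectively over $\{0,\dots,d-1\}\times d\Z$.

Write $Z_{j,k}=\widehat{x^kf_j}$ for $j<p$, and call this mode \emph{positive} if $e_j+kp>0$. The modes with $k\ge0$, other than $Z_{0,0}=0$, are positive; we call them \emph{constraint modes}. Their images span $I$. By Lemma \ref{arith} there are exactly $g$ further positive modes. Denote them by $Y_1,\dots,Y_g$, and their degrees $e_j+kp$ by $\nu_1,\dots,\nu_g$. Fix a total order on the positive modes in which the constraint modes come first and $Y_1<\dots<Y_g$.

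Apply (R1) with $n=d$ and transpose. This gives $F=\bigoplus_\lambda F_\lambda$, summed over the $d$-cores. Let $v_\lambda$ span the lowest weight space of $F_\lambda$. Each $F_\lambda$ is stable under all $\hat a$, because $a^\theta\in\C((z^{-d}))[D]$. Fix $\lambda$, and let $M_r$ be the span of the vectors $\hat a_1\cdots\hat a_nv_\lambda$ of spin at most $r$. An \emph{ordered monomial} is a product of positive modes, nondecreasing from left to right, applied to $v_\lambda$.

\begin{lemma}\label{pbw}
The space $M_r$ is spanned by the ordered monomials of spin at most $r$. The ordered monomials form a basis of $F_\lambda$, and so do their components of highest weight.
\end{lemma}

\begin{proof}
By (R4), operators of order less than $p$ suffice to span $M_r$. By \eqref{comm}, exchanging two factors changes a product of spin $r$ by an element of $M_{r-1}$. So does replacing a factor by another with the same principal symbol. Thus $M_r/M_{r-1}$ is spanned by commutative monomials in the $Z_{j,k}$. A mode that is not positive does not raise the weight, by \eqref{shift}, and hence sends $v_\lambda$ to a multiple of itself. Moving it to the right shows that a monomial containing it lies in $M_{r-1}$. The first assertion follows by induction on $r$.

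Now run the same argument with $(p,s)$ replaced by $(d,0)$. As positive modes take the transposes of the $\rho(z^{dk}c_{n,k}(D))$, for $k\ge1$ and $0\le n<d$, where $c_{n,k}$ is any polynomial of degree $n$. Since $F_\lambda$ is irreducible, the ordered monomials in these homogeneous operators span $F_\lambda$. Their generating function by weight equals the character in (R1), so they are a basis.

By \eqref{shift} and \eqref{lead}, the highest components of the positive $Z_{j,k}$ form just such a family. This proves the remaining assertions.
\end{proof}

The next lemma shows that the constraints impose no hidden relations.

\begin{lemma}\label{flat}
The space $I\cap F_\lambda$ is the span $I'$ of the ordered monomials that begin with a constraint mode.
\end{lemma}

\begin{proof}
Clearly $I'\subset I$. We prove by induction on $r$ that
\[
\hat aw\in I'\qquad\text{for }a\in\cA,\ w\in M_{r-\ord a-1}.
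\]
This suffices, since $F_\lambda=\bigcup M_r$. By (R4) we may assume $\ord a<p$. Expanding $a$ in the $x^kf_j$ and using Lemma \ref{pbw}, we may then assume that $\hat a=Z$ is a constraint mode and that $w$ is an ordered monomial.

If $Zw$ is ordered, there is nothing to prove. Otherwise $w=Z'w'$ with a constraint mode $Z'<Z$, and
\[
Zw=[Z,Z']w'+Z'Zw'.
\]
Since $\Psi$ vanishes on $\cA$, we have $[Z,Z']=\hat b$ with $b\in\cA$. The first term has spin less than $r$, so it lies in $I'$ by induction.

In the second term, $Zw'$ differs from the ordered monomial $w''$ with the same factors by a vector of smaller spin. The monomial $Z'w''$ is ordered and lies in $I'$. The operator $Z'$ sends the difference into $I'$ by induction.
\end{proof}

We also need one solution of the nonlinear equations.

\begin{lemma}\label{tau}
The space $\cV_s$ contains a nonzero tau function.
\end{lemma}

\begin{proof}
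Let $0\le n\le d-2$. By \eqref{res} there is a pair $(j,k)$ with $\lfloor j/m\rfloor=n$ and $e_j+kp=d\eps$. Here $\eps>0$, so $e_j\le(n+1)\eps+p<d\eps+p$ and $k\ge0$. Adding multiples of these $x^kf_j$ to $f_p$, we obtain monic operators $f\in\cA$ of order $p$ with
\[
\lt f^\theta=cz^{d\eps}(D-\beta_1)\cdots(D-\beta_d),\qquad c\neq0.
\]
The roots $\beta_i$ can be prescribed at will, except that their sum is a fixed number $\sigma$. Choose them pairwise incongruent modulo $d\Z$.

Let $\cD$ act through $a\mapsto a^\theta$ on $V_\beta=\bigoplus_iz^{\beta_i}\C((z^{-d}))$, which has dimension $p$ over $K$. The equation $f\phi_i=0$ has a solution $\phi_i=z^{\beta_i}(1+O(z^{-d}))$, found term by term. Put $\phi=\sum\phi_i$.

Suppose that a nonzero $a\in\cD$ of order less than $p$ kills $\phi$. Then it kills each $\phi_i$, so the polynomial in $D$ occurring in $\lt a^\theta$ has $d$ roots. But the leading terms \eqref{lead} with $j<p$ are linearly independent and have degree less than $d$ in $D$, so this is impossible. Hence $\phi,y\phi,\dots,y^{p-1}\phi$ is a $K$-basis of $V_\beta$. In this basis the matrix of the connection $y$ has polynomial trace, because $f\in\cA$.

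Take any $\beta_i'\equiv\beta_i\pmod{d\Z}$. In the basis $z^{\beta_i'+db}$, $0\le b<m$, the trace is a polynomial plus
\[
\frac1{px}\sum_{i,b}\Big(\beta_i'+db-\frac{p-1}2\Big)=\frac1x\Big(\frac1d\sum_i\beta_i'-\frac{d-1}2\Big).
\]
The two traces differ by $\partial_x\log\Delta$, where $\Delta\in K$ is the determinant of the first basis relative to the second. Therefore
\begin{equation}\label{det}
\deg_x\Delta=\frac{d-1}2-\frac1d\sum_i\beta_i'.
\end{equation}

With $\beta'=\beta$ this shows that $\sigma\equiv d(d-1)/2\pmod{d\Z}$. We may therefore choose integers $\beta_i\equiv i-1\pmod d$ with sum $\sigma$, and then $V_\beta=V$. The space
\[
U=\cA\phi=\bigoplus_{j<p}\C[x]\,y^j\phi
\]
is stable under $x$ and $y^\theta$. Formula \eqref{det} with $\beta_i'=i-1$ shows that its determinant relative to $1,z,\dots,z^{p-1}$ has degree zero. So the projection $U\to\C[z]$ is Fredholm of index zero, and $\tau_U\in\cV_s$ by \eqref{KS}.
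\end{proof}

We can now describe all vacuum vectors.

\begin{theorem}\label{main}
Let $p\ge2$, let $s$ be any base point, and define $g$ by \eqref{g}.
\begin{enumerate}
\item If $g<0$, then $\cV_s=0$.
\item If $g\ge0$, then the numbers
\[
\langle Y_1^{a_1}\cdots Y_g^{a_g}v_\lambda,\ \tau\rangle\qquad(\lambda\text{ a $d$-core},\ a_1,\dots,a_g\ge0)
\]
can be prescribed arbitrarily and determine a unique $\tau\in\cV_s$. The lowest weight terms of the vacuum vectors span a graded space with Hilbert series
\[
\prod_{n\ge1}\frac{(1-q^{dn})^d}{1-q^n}\ \prod_{i=1}^g\frac1{1-q^{\nu_i}}.
\]
\item If $g\ge0$ and $d=1$, then $\nu_1,\dots,\nu_g$ are the positive integers not of the form $e_j+kp$ with $0\le j<p$ and $k\ge0$. Setting all other variables equal to zero gives an isomorphism
\[
\cV_s\longrightarrow\C[[t_{\nu_1},\dots,t_{\nu_g}]].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We show that a single constraint is injective on $B$. Take $a=G_l$ in case (B) of Lemma \ref{arith} and $a=G_{h+1}$ in case (C). Then $a\in\cA$, $\ord a<p$ and $\deg a^\theta<0$. By \eqref{shift}, $\cW_s(a)$ is the sum of a constant, the operator $\rho(\lt a^\theta)$, and terms that raise the weight still more.

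If the constant is nonzero, $\cW_s(a)$ is injective. If it is zero, it suffices to show that $\rho(\lt a^\theta)$ is injective on polynomials. In case (B) this operator is a nonzero multiple of $t_{-\eps_l}$. In case (C) it is a nonzero multiple of $\mathcal L_{-d}+c''P_{-d}$ for some constant $c''$. The part of the latter which raises the polynomial degree most is multiplication by $\frac12\sum_{i+j=d}ij\,t_it_j$, and this is nonzero because $d\ge2$.

(2) By Lemmas \ref{pbw} and \ref{flat}, the vectors $Y_1^{a_1}\cdots Y_g^{a_g}v_\lambda$ form a basis of $F/I$. The first assertion follows from \eqref{dual}. By Lemma \ref{pbw} this basis is compatible with the weight filtration, and the space of lowest terms is the graded dual of $\operatorname{gr}(F/I)$. Its Hilbert series is thus $\sum_\lambda q^{|\lambda|}\prod_i(1-q^{\nu_i})^{-1}$. The sum over the cores equals the stated product by (R1).

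(3) Now the only core is empty, and the highest component of a positive mode $Z_{j,k}$ is multiplication by a nonzero multiple of $P_{e_j+kp}$. Each positive integer occurs once as $e_j+kp$. By Lemma \ref{flat}, the highest components of the elements of $I$ span the ideal generated by the $P_n$ with $n\notin\{\nu_1,\dots,\nu_g\}$. So $\C[P_{\nu_1},\dots,P_{\nu_g}]$ is a complement of $I$ in $F$, which is the dual of the assertion.
\end{proof}

Finally we determine when the constraints imply the hierarchy.

\begin{theorem}\label{conv}
Let $p\geq2$ and let $s$ be any base point.
\begin{enumerate}
\item The $W_p^+$ constraints have a nonzero solution at $s$ if and only if the $p$-reduced KP hierarchy with string equation has one, and this happens if and only if $g\ge0$.
\item If $g=0$, then $\cV_s$ is a line spanned by a tau function. If $g>0$, then $\cV_s$ is infinite-dimensional and contains nonzero elements that are not tau functions.
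\item We have $g=0$ if and only if $d=1$ and
\[
k_l=d_{l-1}+d_l\qquad(1\le l\le h).
\]
Every chain of divisors $p=d_0>d_1>\dots>d_h=1$, that is, every ordered factorization $p=n_1\cdots n_h$ with all $n_l\ge2$, occurs.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{main}(1) and Lemma \ref{tau}.

We prove (3) next. If $d\ge2$ and $g\ge0$, then $\eps>0$, so $g>0$ by \eqref{geps}. For $d=1$, formulas \eqref{digits} and \eqref{geps}, together with $\sum_{l\le h}(n_l-1)d_l=p-1$, give
\[
2g=e_{p-1}-p+1=\sum_{l=1}^h(n_l-1)(\eps_l-d_l).
\]
When $g\ge0$, each $\eps_l$ with $l\le h$ is a positive multiple of $d_l$. Hence $g=0$ exactly when $\eps_l=d_l$ for all $l\le h$. By \eqref{digits} this is equivalent to $k_l=d_{l-1}+d_l$. A given chain is realized by $\theta=\sum_lz^{d_{l-1}+d_l}$.

For (2), if $g=0$ then $d=1$, so $\dim\cV_s=1$ by Theorem \ref{main}, and Lemma \ref{tau} applies. If $g>0$, then $\cV_s$ is infinite-dimensional. Suppose all its nonzero elements were tau functions, and take two independent ones, $\tau_U$ and $\tau_{U'}$. By (G2) and \eqref{KS}, $U/(U\cap U')$ would be a one-dimensional $\cA$-module. This contradicts $[y,x]=1$.
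\end{proof}

\noindent{\bf Examples.} If $k_1=p+q$ with $q\geq1$ coprime to $p$, then $e_j=jq$ and $g=(p-1)(q-1)/2$. The free variables are indexed by the gaps of the semigroup generated by $p$ and $q$. The case $q=1$ is the known uniqueness theorem at the Kontsevich point.

For $p=4$, three kinds of non-coprime behaviour already appear.
\begin{itemize}
\item For $\theta=z^6$ we have $d=2$ and $g=-2$. There is no nonzero vacuum vector.
\item For $\theta=\frac23(z^6+z^3)$ we have $(e_1,e_2,e_3)=(2,1,3)$ and $g=0$. The vacuum vector is unique up to a factor and is a tau function. Here $y^\theta=y+z^2+\frac12z^{-1}$, and one can take
\[
G_1=y,\qquad G_2=y^2-x,\qquad G_3=(y^2-x)^2-y,
\]
with leading terms $z^2$, $z$ and $z^{-1}D$.
\item For $\theta=z^{10}$ we have $d=2$, $(e_1,e_2,e_3)=(6,2,8)$ and $g=2$. The Hilbert series is
\[
\frac{\sum_{n\ge0}q^{n(n+1)/2}}{(1-q^2)(1-q^4)}.
\]
\end{itemize}

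\end{document}
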